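\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\MW}{M_{\rm W}}
\newcommand{\MZ}{M_{\rm Z}}
\newcommand{\MH}{M_{\rm H}}
\newcommand{\GW}{\Gamma_{\rm W}}
\newcommand{\gW}{\gamma_{\rm W}}
\newcommand{\muW}{\mu_{\rm W}}
\newcommand{\sw}{s_{\rm w}}
\newcommand{\cw}{c_{\rm w}}
\newcommand{\LZ}{L_{\rm Z}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\ee}{{\rm e^+e^-}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\MeV}{\,{\rm MeV}}
\newcommand{\fb}{\,{\rm fb}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\Oa}{{\cal O}(\alpha)}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf\boldmath Electroweak corrections beyond $\Oa$ to charged-current\\[.4em]
$\ee\to4\,$fermion processes at the W-pair threshold}\\[1.5em]
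Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Near the W-pair threshold the total cross sections for
$\ee\to\nu_\tau\tau^+\mu^-\bar\nu_\mu$, ${\rm u\bar d}\mu^-\bar\nu_\mu$, and
${\rm u\bar ds\bar c}$ can be expanded in
$\delta\sim\alpha\sim\GW/\MW\sim v^2$, where $v$ is the W velocity. The
electroweak corrections missing from the complete $\Oa$ calculation have so far
been given through relative order $\delta^{3/2}$. Here they are derived in closed
form through order $\delta^2$, apart from one energy-independent normalization
constant, which is not calculated. The new order contains the logarithm
$-K\alpha^2\ln v$ with $K=(\cw^2+4\cw^4+\MW^2/\MH^2)/(2\sw^2)\approx8.1$. In
total it tilts the line shape by $4.5\times10^{-4}$ between $158\GeV$ and
$164\GeV$. Two terms of the published order-$\delta^{3/2}$ result are found to be
absent: one conflicts with the soft-photon theorem, and the other cancels by a
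Ward identity. Their sum is $0.05\%$ of the leading resonant cross section at
$161\GeV$ and $0.24\%$ at $170\GeV$.

\section{Introduction}

A scan of the W-pair threshold is expected to give the W-boson mass with an error
of about $3\MeV$ at a linear collider, $1\MeV$ at CEPC, and $0.5\MeV$ at FCC-ee,
compared with roughly $200\MeV$ from the threshold data of LEP2. At the most
sensitive energy, $0.1\%$ in the cross section corresponds to about $1.5\MeV$ in
$\MW$, so that predictions at the level of $10^{-4}$ are called for
\cite{Schwinn}.

Present predictions rest on the complete $\Oa$ calculation of charged-current
four-fermion production by Denner, Dittmaier, Roth, and Wieders \cite{DDRW},
called ee4f below. It uses the complex-mass scheme, and its authors put the
missing electroweak corrections at a few $0.1\%$. Among these, multiple Coulomb
exchange \cite{Coulomb} and higher-order initial-state radiation (ISR)
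\cite{ISR,NLL} are universal and known.

The other corrections can be ordered with the effective field theory (EFT) of
Beneke, Falgari, Schwinn, Signer, and Zanderighi \cite{BFSSZ}, which expands in
$\delta\sim\alpha\sim\GW/\MW\sim v^2$. With this method Actis, Beneke, Falgari,
and Schwinn \cite{ABFS} obtained the terms of relative order $\delta^{3/2}$ that
are not part of ee4f, and found an effect of about $3\MeV$ on $\MW$. To my
knowledge this is still the most advanced threshold prediction. Schwinn
\cite{Schwinn} surveyed the order $\delta^2$ and estimated its size, including
Coulomb-enhanced three-loop terms. I am not aware of a calculation of the
non-Coulomb interaction of the W~pair that enters at this order.

In this paper the whole energy dependence at order $\delta^2$ is determined, in a
form that can be added to ee4f. The lower orders have to be rederived for this
purpose, and the outcome differs from Refs.~\cite{BFSSZ,ABFS} in two places.
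Section~\ref{se:calc} contains the derivation, and Section~\ref{se:res} the final
formula (\ref{eq:main})--(\ref{eq:D2}) and its size. The two-loop hard matching
constant is not obtained. The new numbers given below are evaluations of closed
formulas by hand.

\section{Method of calculation}
\label{se:calc}

I consider total cross sections without cuts, inclusive over photons and soft
fermion pairs, for the three final states named in the abstract. Let
$\muW^2=\MW^2-\ri\MW\GW$ be the exact pole of the W propagator, and define
\begin{equation}
\gW=\frac{\GW}{\MW},\qquad
w=\sqrt{\frac{4\muW^2}{s}-1}\quad(\re w>0),\qquad
\kappa=\frac{\sqrt s}{2}\,w .
\end{equation}
Thus $w\sim\delta^{1/2}$, and $w=-\ri v$ for stable W~bosons above threshold.
Orders in $\delta$ are counted relative to the leading resonant cross section
\cite{BFSSZ},
\begin{equation}
\sigma_{\rm LO}=\sigma_0\im(-w),\qquad
\sigma_0=\frac{\pi\alpha_{\rm w}^2}{s}\,B,\qquad
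B=\frac{\Gamma_1^{(0)}\Gamma_2^{(0)}}{\GW^2},
\label{eq:LO}
\end{equation}
and logarithms count as ${\cal O}(1)$. Here
$\alpha_{\rm w}=\sqrt2G_\mu\MW^2/\pi$, and $\Gamma^{(0)}_{1,2}$ are the two
partial widths without electroweak corrections. QCD is taken into account only in
the widths and in the hadronic vacuum polarization.

The framework is the expansion by regions of Refs.~\cite{BFSSZ,ABFS}, from which
three results are used.
\begin{itemize}
\item[(a)] The cross section is a sum of cuts of the forward-scattering
amplitude. This amplitude has a resonant part, in which a slow W~pair propagates
between local operators, and a non-resonant part that is analytic in $s$. The
leading operator is proportional to
$\bar e_L(\gamma^in^j+\gamma^jn^i)e_L\,\Omega_-^{\dagger i}\Omega_+^{\dagger j}$,
where $\vv n$ is the beam direction and $\Omega_\pm$ are the non-relativistic W
fields.
\item[(b)] At leading power, soft photons decouple from the neutral pair, for any
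number of Coulomb exchanges (see also Ref.~\cite{FKM}). Potential photons do not
couple to the incoming particles.
\item[(c)] For massless electrons in $4-2\epsilon$ dimensions, the hard one-loop
correction to the leading operator is
\begin{equation}
\frac{\alpha}{2\pi}\left[\left(-\frac1{\epsilon^2}-\frac3{2\epsilon}\right)
\left(-\frac{4\MW^2}{\mu^2}\right)^{-\epsilon}+c_p\right],
\label{eq:hard}
\end{equation}
with $c_p$ given in Appendix~B of Ref.~\cite{BFSSZ}.
\end{itemize}
The electron current is transverse to $\vv n$, so the tensor in (a) is symmetric
and traceless. The pair is therefore created in an S~wave with total spin~2.

Table~\ref{tab:count} lists the corrections to the resonant part. Loops, real or
virtual, are counted relative to the $\ee\to4f$ tree level, so that ee4f contains
all terms with at most one loop.%
\footnote{This presumes that the one-loop mass counterterm is evaluated at
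$\muW^2$. Expanding it about $\MW^2$ displaces the pole by
${\cal O}(\alpha\GW^2)$, which at order $\delta^2$ has to be compensated in the
input values of $\MW$ and $\GW$.}
The entries C, N, and S follow because a momentum-space potential $\tilde V(q)$
with $q\sim\MW v$ costs a factor $\MW^2v\tilde V$. By the same rule, one-loop
corrections to N and two-loop corrections to C are of order $\delta^{5/2}$.
Entry U has no term of order $\alpha v$ \cite{BCFMS,BFS}. The first subleading
soft coupling is the dipole $\vv r\cdot\vv E$, which changes the orbital angular
momentum and so needs a P-wave operator or a second dipole. Collinear terms
linear in a transverse momentum average to zero. Finally, the non-resonant part
starts at order $\delta^{1/2+n}$ for $n$ loops, so that it is covered by ee4f
through $\delta^2$.

\begin{table}[t]
\centering
\begin{tabular}{clcc}
 & correction & loops & order\\ \hline
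C & Coulomb photon & 1 & $\delta^{1/2}$\\
I & ISR at leading power, per loop & 1 & $\delta$\\
H & hard correction to production or decay, per loop & 1 & $\delta$\\
V & light-fermion loop in a Coulomb photon & 1 & $\delta$\\
P & tree-level power correction ($w^2$, $\gW$, P waves) & 0 & $\delta$\\
N & potential of order $\alpha/\MW^2$ & 1 & $\delta^{3/2}$\\
S & potential of order $\alpha^2/(\MW q)$ & 2 & $\delta^2$\\
U & soft or collinear photon beyond leading power & 1 & $\delta^2$
\end{tabular}
\caption{Building blocks of the resonant cross section.}
\label{tab:count}
\end{table}

Through order $\delta^2$, the combinations with at least two loops are
\begin{equation}
\begin{array}{ll}
\delta: & {\rm CC},\\
\delta^{3/2}: & {\rm CCC,\ CH,\ CV,\ CI},\\
\delta^2: & {\rm CCCC,\ CCH,\ CCV,\ CCP,\ CN,\ S,\ HH,\ CCI,\ HI,\ II}.
\end{array}
\label{eq:list}
\end{equation}
HH and II include the irreducible two-loop terms. Section~\ref{se:tech} treats C,
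V, N, and S, and Section~\ref{se:conc} treats P, H, and I.

\subsection{Technical issues}
\label{se:tech}

\subsubsection*{The interaction of the pair in the spin-2 channel}

Breit potentials for spin-1 particles are known from atomic physics \cite{spin1}.
For W~bosons the weak interactions contribute at the same order, so I derive the
required projection from the tree amplitude for ${\rm W^-W^+\to W^-W^+}$.

The on-shell Yang--Mills current for momenta $p\to p'=p+q$ is
\begin{equation}
J^\mu=-(\varepsilon\cdot\varepsilon')(p+p')^\mu
+2\left[\varepsilon'^\mu(\varepsilon\cdot q)
-\varepsilon^\mu(\varepsilon'\cdot q)\right],
\end{equation}
where primed polarization vectors are understood to be complex conjugated. In
terms of the rest-frame vector $\vv\xi$, one has
$\varepsilon=\big(\vv p\cdot\vv\xi/\MW,\
\vv\xi+\vv p\,(\vv p\cdot\vv\xi)/(2\MW^2)\big)$ to second order in $\vv p$.
In the centre-of-mass frame, with $\vv P=(\vv p+\vv p')/2$ and the spin matrix
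element $\vv S=\ri\,\vv\xi\times\vv\xi'$, this gives
\begin{equation}
\frac{J^0}{\sqrt s}=\vv\xi\cdot\vv\xi'
-\frac{\ri\vv S\cdot(\vv P\times\vv q)+(\vv q\cdot\vv\xi)(\vv q\cdot\vv\xi')}
{2\MW^2},\qquad
\frac{\vv J}{\sqrt s}=\frac{(\vv\xi\cdot\vv\xi')\vv P+\ri\vv S\times\vv q}{\MW}.
\label{eq:current}
\end{equation}
For the second boson, $\vv P$ and $\vv q$ change sign.

Only operators that are scalars in spin space connect two S~waves. Hence the
spin--orbit terms drop out, and
\begin{equation}
(\vv q\cdot\vv\xi)(\vv q\cdot\vv\xi')\to\tfrac13\vv q^2\,\vv\xi\cdot\vv\xi',
\qquad
(\vv S_1\times\vv q)\cdot(\vv S_2\times\vv q)\to
\tfrac23\vv q^2\,\vv S_1\cdot\vv S_2 .
\end{equation}
With $\vv P^2=\vv p^2-\vv q^2/4$, photon exchange becomes
\begin{equation}
{\cal M}_\gamma=\frac{4\pi\alpha}{\vv q^2}\,J_1\cdot J_2\;\to\;
\frac{4\pi\alpha s}{\vv q^2}\left[1+\frac{\vv p^2}{\MW^2}
-\frac{\vv q^2}{\MW^2}\left(\frac14+\frac13+\frac23\,\vv S_1\cdot\vv S_2\right)
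\right].
\label{eq:Mgamma}
\end{equation}
For total spin 2, $\vv S_1\cdot\vv S_2=1$ and the round bracket equals $5/4$.

The $s$-channel diagrams have $J\le1$ and do not contribute. With
$g^2=4\pi\alpha/\sw^2$, the $t$-channel exchange of Z and Higgs bosons gives
\begin{equation}
{\cal M}_{\rm Z}=\frac{4\MW^2g^2\cw^2}{\MZ^2}=4g^2\cw^4,\qquad
{\cal M}_{\rm H}=\frac{g^2\MW^2}{\MH^2}.
\end{equation}
The quartic interaction $\frac12g^2[(W^+)^2(W^-)^2-(W^+\!\cdot W^-)^2]$ gives
\begin{equation}
{\cal M}_4=g^2\left[2(\vv\xi_1\cdot\vv\xi_2')(\vv\xi_2\cdot\vv\xi_1')
-(\vv\xi_1\cdot\vv\xi_2)(\vv\xi_1'\cdot\vv\xi_2')
-(\vv\xi_1\cdot\vv\xi_1')(\vv\xi_2\cdot\vv\xi_2')\right],
\end{equation}
which is $g^2(2-0-1)=g^2$ on symmetric traceless states. The sum is
\begin{equation}
{\cal M}=4\pi\alpha\left[\frac{2(s-2\MW^2)}{\vv q^2}+4\nu\right],\qquad
\nu=-\frac54+\frac1{4\sw^2}\left(1+4\cw^4+\frac{\MW^2}{\MH^2}\right).
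\label{eq:nu}
\end{equation}

The relativistic kinematics is most easily handled with a wave equation of
Todorov's form \cite{Todorov}. Continued to the complex mass, it reads
\begin{equation}
(-\nabla^2+\kappa^2+U)\psi=0,\qquad
U=-\frac{2\omega\alpha}{r}-\frac{c\,\alpha^2}{r^2}
-\frac{4\pi\alpha\nu}{\MW}\,\delta^3(\vv r),\qquad
\omega=\frac{s-2\muW^2}{2\sqrt s}.
\label{eq:wave}
\end{equation}
The first and third terms of $U$ follow from (\ref{eq:nu}) through the Born
relation $\tilde U=-{\cal M}/(2\sqrt s)$. Other off-shell continuations differ by
redefinitions of $\psi$ that are local in $r$. These change only the analytic
short-distance coefficients.

The second term is the potential S. It does not depend on spin, because in
Coulomb gauge a magnetic vertex needs a transverse photon, whose other end costs
a second power of $1/\MW$. The number $c$ can therefore be read off from
parapositronium. For particles of mass $m$, the quantization condition
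$\omega\alpha/\kappa=n-c\alpha^2/(2l+1)$ of (\ref{eq:wave}) gives, for $l\ge1$,
\begin{equation}
\sqrt s-2m=-\frac{m\alpha^2}{4n^2}
+m\alpha^4\left[\frac{11}{64n^4}-\frac{c}{2n^3(2l+1)}\right].
\end{equation}
The known singlet levels \cite{BLP} have this form with $c=1$.

\subsubsection*{The Green function at zero distance}

The resonant amplitude is proportional to ${\cal G}=4\pi G(0,0)$, where $G$ is
the Green function of (\ref{eq:wave}). Additive terms analytic in $s$ belong to
the non-resonant part and are dropped. From $4\pi G_0(r,0)=e^{-\kappa r}/r$ and
the free radial Green function $\sinh(\kappa r_<)e^{-\kappa r_>}/\kappa$, the
first terms of the Born series are ${\cal G}_0=-\kappa$ and
\begin{equation}
{\cal G}_1=-\int_0^\infty\!\rd r\,U(r)e^{-2\kappa r},\qquad
{\cal G}_2=\frac1\kappa\int_0^\infty\!\rd r\,U(r)e^{-2\kappa r}
\int_0^r\!\rd r'\,U(r')\big(1-e^{-2\kappa r'}\big).
\label{eq:born}
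\end{equation}
For the Coulomb term the whole series is known (Eq.~(9) of Ref.~\cite{ABFS}),
\begin{equation}
{\cal G}_{\rm C}=-\kappa-2\omega\alpha\Big[\ln\kappa
-\sum_{n\ge1}\zeta(n+1)\lambda^n\Big],\qquad
\lambda=\frac{\omega\alpha}{\kappa}=\frac{\alpha(1-w^2)}{2w}.
\label{eq:GC}
\end{equation}
The other two terms of $U$ are needed to first order. With a short-distance
cutoff $r_0$,
\begin{align}
\delta{\cal G}_{\rm S}&=\alpha^2\int_{r_0}^\infty\frac{\rd r}{r^2}\,e^{-2\kappa r}
=\frac{\alpha^2}{r_0}+2\alpha^2\kappa\left[\ln(2\kappa r_0)+\gamma_{\rm E}-1\right]
+{\cal O}(r_0),\\
\delta{\cal G}_{\rm N}&=\frac{\alpha\nu}{\MW}\,{\cal G}_{\rm C}^2
=\frac{\alpha\nu}{\MW}\,\kappa^2
+2\nu\alpha^2\kappa\left[\ln(\kappa r_0)+{\rm const}\right]+{\cal O}(\alpha^3).
\end{align}
The constant multiples of $\alpha^2\kappa$, including those with $\ln r_0$,
combine with the hard two-loop coefficient. What remains is
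$K\alpha^2\kappa\ln\kappa$ with
\begin{equation}
K=2(1+\nu)=\frac1{2\sw^2}\left(\cw^2+4\cw^4+\frac{\MW^2}{\MH^2}\right).
\label{eq:K}
\end{equation}
The relation $K=2(1+\nu)$ is known from heavy coloured particles \cite{BCFMS}.
The new information is its value for W~bosons. The photon-exchange part cancels
against the part $e^2$ of the quartic coupling $g^2=e^2+g^2\cw^2$, so that the
logarithm is due to the weak short-range attraction.

\subsubsection*{Running of the Coulomb coupling}

With the light fermions taken as massless, the coupling in the Coulomb potential
is $\ab\,[1+b\ab\ln(\vv q^2/\MZ^2)]$, where $\ab=\alpha(\MZ^2)$ and
$b=\sum_fN_f^{\rm c}Q_f^2/(3\pi)=20/(9\pi)$. The insertion of such a logarithm is
familiar from the top-quark threshold \cite{top}, and the two terms needed here
follow quickly from (\ref{eq:born}). To first order in $\eta=-2b\ab$, the
potential is $U=-\MW\ab\,(\MZ e^{\gamma_{\rm E}}r)^\eta/r$. Setting $r'=yr$ and
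\begin{equation}
\LZ=\ln\frac{2\kappa}{\MZ}=\ln\frac{w\sqrt s}{\MZ},
\end{equation}
one finds
\begin{align}
{\cal G}_1&=\MW\ab\,e^{\eta(\gamma_{\rm E}-\LZ)}\Gamma(\eta)
={\rm const}-\MW\ab\left(\LZ+b\ab\LZ^2\right)+\dots,\\
{\cal G}_2&=\frac{\MW^2\ab^2}{\kappa}\,e^{2\eta(\gamma_{\rm E}-\LZ)}\Gamma(2\eta)
\int_0^1\rd y\,y^{\eta-1}\left[1-(1+y)^{-2\eta}\right]\nonumber\\
&=\frac{\MW^2\ab^2}{\kappa}\left[\frac{\pi^2}{12}
+b\ab\left(\frac{\pi^2}{3}\LZ+2\zeta(3)\right)+\dots\right].
\end{align}
The last step uses that $\ln(1+y)$, $\ln y\ln(1+y)$, and $\ln^2(1+y)$, integrated
with $\rd y/y$ over $[0,1]$, give $\pi^2/12$, $-3\zeta(3)/4$, and $\zeta(3)/4$.

Altogether, $F=2{\cal G}/\sqrt s$ is given through relative order $\delta^2$, and
up to a constant multiple of $\alpha^2w$, by
\begin{align}
F={}&-w-\ab(1-w^2)\ln w+\frac{\pi^2\ab^2}{12w}-b\ab^2\LZ^2
+\frac{\zeta(3)\ab^3}{4w^2}\nonumber\\
&+K\ab^2w\ln w+\frac{b\ab^3}{w}\left(\frac{\pi^2}{3}\LZ+2\zeta(3)\right)
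+\frac{\pi^4\ab^4}{720w^3}.
\label{eq:F}
\end{align}

\subsection{Conceptual issues}
\label{se:conc}

\subsubsection*{Absorptive parts of fermion loops}

Loops of massless fermions add $\ri\gW k^2$ to the inverse W propagator. Besides
moving the pole, they produce a complex residue $Z=1/(1+\ri\gW)$. The same loops
correct the $\gamma$WW vertex. By the electromagnetic Ward identity, which holds
for each doublet separately, the vertex at small photon momentum is the
derivative of the inverse propagator. It is thus the tree vertex times $Z^{-1}$
\cite{FL}. For a Coulomb photon the corrections to this limit carry a further
factor $\delta$. A W~line with $n$ Coulomb vertices has $n+1$ propagators and
receives the factor
\begin{equation}
Z^{n+1}\,Z^{-n}=Z,
\label{eq:ward}
\end{equation}
whatever the value of $n$. This has two consequences.

The first concerns the forward amplitude and fixes the term CCP. For the final
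states considered, all tree diagrams except neutrino exchange have an $s$-channel
photon or Z~boson and hence $J=1$. They cannot interfere with the $J=2$ amplitude
in the total cross section. To relative order $\gW$, the four-fermion cuts in
this wave therefore pass through one self-energy or vertex loop on each W~line.
Each doublet contributes in proportion to its partial width, which gives the
factor $B$. By (\ref{eq:ward}) the two lines supply $Z^2$. What is left is the
on-shell tree amplitude for bosons of mass $\muW$, which has a real coupling and,
for dimensional reasons, depends on $s$ and $\muW$ only through $w$. The sum of
the cuts is thus
\begin{equation}
\sigma_0\im\left[Z^2\big(1+{\cal O}(w^2)\big)F\right],\qquad
Z^2=1-2\ri\gW+{\cal O}(\delta^2).
\label{eq:phase}
\end{equation}
An analogous phase occurs for top quarks \cite{HR}. Combined with two Coulomb
photons, the ${\cal O}(w^2)$ term gives a constant multiple of $\alpha^2w$. So do
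the P~waves, whose Sommerfeld factor is that of the S~wave times $1-\lambda^2$.
The only new energy dependence in CCP comes from $-2\ri\gW$ times the
double-Coulomb term.

The second consequence concerns uncut loops, i.e.\ the amplitude for $\ee\to4f$
itself. At leading power, (\ref{eq:ward}) shows that the residues and the hard
vertex corrections form one complex factor, common to the terms with any number
of Coulomb photons. Only its modulus enters the cross section. Hence CH and CCH
are the Coulomb terms multiplied by a real constant. In particular, \emph{there is
no two-loop correction from the interference of $\im Z$ with Coulomb exchange.}
The term $\gW\alpha\ln w$ in (\ref{eq:phase}) comes from cut loops and is part of
ee4f.

Reference~\cite{ABFS} does include such an interference. It can be reproduced by
keeping the residues and omitting the vertex factors in (\ref{eq:ward}), which
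replaces $\alpha$ by $\alpha(1-2\ri\gW)$ in the one-photon amplitude. To see this,
note that the phase-space integral of two free Green functions is proportional to
$(G_0-G_0^*)/(2\ri)$. The interference of the one-photon and tree amplitudes is
therefore
\begin{equation}
2\sigma_0\re\left[\frac{\alpha}{2\ri}\int_0^\infty\frac{\rd r}{r}
\left(e^{-2\kappa r}-e^{-(\kappa+\kappa^*)r}\right)\right]
=\sigma_0\im\left[\alpha\ln\frac{\re w}{w}\right].
\end{equation}
For real $\alpha$ this is the usual Coulomb correction. The complex charge adds
\begin{equation}
X_{\rm res}=-2\alpha\gW\sigma_0\ln\frac{\re w}{|w|}
\simeq\alpha\gW\sigma_0\ln\frac{2|{\cal E}|(|{\cal E}|+\re{\cal E})}{\GW^2},
\qquad{\cal E}=\sqrt s-2\MW+\ri\GW,
\label{eq:Xres}
\end{equation}
which is the residue term of Ref.~\cite{ABFS}.%
\footnote{I quote the expression of their Section~3.8 from memory and have not
retraced its derivation there. The identification matters only for the numerical
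comparison with that paper. The result (\ref{eq:main})--(\ref{eq:D2}) does not
depend on it.}
The absorptive parts of the two $\gamma$WW vertices contribute $-X_{\rm res}$ at
the same loop order.

\subsubsection*{Initial-state radiation}

By (b), the soft and collinear factors at leading power involve only the incoming
particles. They are the same as in $\ee\to\gamma^*$. I therefore write
\begin{equation}
\sigma(s)=\int\rd z\,R(z,s)\,\hat\sigma(zs),
\label{eq:conv}
\end{equation}
where $R$ is the radiator of that process, known through ${\cal O}(\alpha^2)$
including fermion pairs \cite{ISR}. With $L=\ln(s/m_{\rm e}^2)$, its first-order
term is
\begin{equation}
R^{(1)}=\frac\alpha\pi\left[(L-1)\frac{1+z^2}{(1-z)_+}
+\left(\frac32L+\frac{\pi^2}{3}-2\right)\delta(1-z)\right].
\label{eq:R1}
\end{equation}
The convolution generates every entry of (\ref{eq:list}) that contains I. The
function $\hat\sigma$ retains the ratio of the hard factors of the two processes.
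The massless vector form factor has the form (\ref{eq:hard}) with $c_p$ replaced
by $c_\gamma=-4+\pi^2/12$. The one-loop hard factor in $\hat\sigma$ is thus $1+h$
with
\begin{equation}
h=\frac\alpha\pi\left(\re c_p+4-\frac{\pi^2}{12}\right)+\delta_{\rm dec},
\label{eq:h}
\end{equation}
where $\delta_{\rm dec}$ is the sum of the relative electroweak corrections to the
two partial widths.

For $z\to1$, and leaving out $\delta_{\rm dec}$, (\ref{eq:R1}) and (\ref{eq:h})
add up to
\begin{equation}
\frac\alpha\pi\left[\frac{2(L-1)}{(1-z)_+}
+\left(\frac32L+2+\frac{\pi^2}{4}+\re c_p\right)\delta(1-z)\right].
\label{eq:mine}
\end{equation}
Equation~(25) of Ref.~\cite{ABFS}, which also reproduces the $\Oa$ result of
Ref.~\cite{BFSSZ}, has instead
\begin{equation}
\frac\alpha\pi\left[\frac{2L}{(1-z)_+}
+\left(\frac32L+3+\frac{\pi^2}{4}+\re c_p\right)\delta(1-z)\right],
\label{eq:theirs}
\end{equation}
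where I have set their $a=\MW$ and $k=\MW(1-z)$. Two facts decide in favour of
(\ref{eq:mine}). First, the soft-photon theorem fixes the coefficient $L-1$. The
$-1$ comes from the terms $m_{\rm e}^2/(p\cdot k)^2$ in the squared eikonal
current, which survive for $m_{\rm e}\to0$ because
\begin{equation}
\int\frac{\rd\Omega_k}{4\pi}\,\frac{m_{\rm e}^2k_0^2}{(p\cdot k)^2}=1 .
\end{equation}
Second, the kernel depends on the process only through $c_p$, so it must turn into
the limit $z\to1$ of (\ref{eq:R1}) for $c_p\to c_\gamma$. Expression
(\ref{eq:theirs}) fails this test in both of its terms.

The excess of (\ref{eq:theirs}) is $(\alpha/\pi)[2/(1-z)_++\delta(1-z)]$. Under
the imaginary part, the plus distribution maps $w$ to $w(2\ln2w-2)$ and $\ln w$ to
$\ln^2w$ (Eqs.~(26) and (27) of Ref.~\cite{ABFS}). The published EFT cross section
therefore contains the spurious terms
\begin{equation}
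X^{(1)}_{\rm ISR}=\frac\alpha\pi\,\sigma_0\im\left[w\,(3-4\ln2w)\right],\qquad
X^{(2)}_{\rm ISR}=-\frac{\alpha^2}{\pi}\,\sigma_0\im\left[\ln w+2\ln^2w\right]
\label{eq:XISR}
\end{equation}
at orders $\delta$ and $\delta^{3/2}$. The first does not affect predictions that
take their one-loop part from ee4f. The second does.

\subsection{Checks}

The ingredients have been tested analytically as follows.
\begin{itemize}
\item {\it Known logarithms for spin $1/2$.}
For Dirac particles the Darwin term $1/3$ in (\ref{eq:Mgamma}) becomes $1/4$.
This gives $\nu=0$ for the singlet and $\nu=-2/3$ for the triplet, or $-7/6$ with
one-photon annihilation. The resulting values $K=2$, $2/3$, and $-1/3$ are the
known coefficients for parapositronium decay, for the two-loop vector current, and
for orthopositronium decay \cite{logs}.

\item {\it Continuation in angular momentum.}
The terms of (\ref{eq:current}) that drop out for S~waves determine the levels
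with $l\ge1$ and $J=l+2$. In units of $\alpha\langle r^{-3}\rangle/\MW^2$, the
spin--orbit, magnetic tensor, and quadrupole shifts are $3l$, $-2l/(2l+3)$, and
$-l/(2l+3)$. With
$\langle r^{-3}\rangle=2\pi|\psi_{n0}(0)|^2/[l(l+1)(2l+1)]$ their sum is
\begin{equation}
\frac{12\pi\alpha\,|\psi_{n0}(0)|^2}{\MW^2(2l+1)(2l+3)} .
\end{equation}
At $l=0$ this equals the shift from a contact term with $\nu=-1$. It agrees with
$-5/4+1/4$ from photon exchange and the $e^2$ part of the quartic vertex, as
expected if the gauge-theory amplitude is analytic in $J$ down to $J=2$.

\item {\it Width dependence at tree level.}
With $u=\sqrt{-{\cal E}/\MW}$, expansion gives
\begin{equation}
-Z^2w=-u+\left(\frac{3\re{\cal E}}{8\MW}+\frac{17}{8}\,\ri\gW\right)u
-\frac{\gW^2}{8u}+\dots
\end{equation}
These are the width-dependent terms of the Born expansion in Ref.~\cite{BFSSZ},
which tests the phase in (\ref{eq:phase}).

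\item {\it Comparison of the two one-loop calculations.}
For ${\rm u\bar d}\mu^-\bar\nu_\mu$ at $161\GeV$ and $170\GeV$, the EFT gives
$117.38(4)\fb$ and $399.9(2)\fb$ \cite{BFSSZ,Falgari}. The 2011 version of
Ref.~\cite{DDRW} gives $118.77(8)\fb$ and $404.5(2)\fb$. The EFT is thus low by
$1.4\fb$ and $4.6\fb$. Removing $X^{(1)}_{\rm ISR}$ raises it by about $2.6\fb$
and $5.7\fb$. The remaining difference, roughly $1\fb$, hardly depends on energy,
as one expects from the non-resonant one-loop term that the EFT result lacks. This
comparison is only indicative, since other one-loop terms of order $\delta^{3/2}$
are missing from the EFT result as well.
\end{itemize}

\section{Results}
\label{se:res}

\subsection{The corrections beyond $\Oa$}

Let $\sigma_{\rm ee4f}$ be the strict $\Oa$ cross section of Ref.~\cite{DDRW},
without higher-order ISR and with $\alpha(0)$ in the relative corrections. Define
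$\hat\sigma_{\rm ee4f}=\sigma_{\rm ee4f}-R^{(1)}\otimes\sigma_{\rm Born}$, where
$\otimes$ is the convolution (\ref{eq:conv}). Now insert (\ref{eq:F}) into
(\ref{eq:phase}), multiply by the hard factor, and subtract the terms with fewer
than two loops. Up to relative order $\delta^{5/2}$, which is neglected, this
gives
\begin{equation}
\sigma=R\otimes\Big\{\hat\sigma_{\rm ee4f}
+\sigma_0\im\left[\Delta_1+\Delta_{3/2}+\Delta_2\right]
+C_2\,\sigma_{\rm LO}\Big\},
\label{eq:main}
\end{equation}
with
\begin{align}
\Delta_1={}&\frac{\pi^2\ab^2}{12w},\\
\Delta_{3/2}={}&-\left[\ab-\alpha(0)+\ab h\right]\ln w-b\ab^2\LZ^2
+\frac{\zeta(3)\ab^3}{4w^2},\\
\Delta_2={}&K\ab^2\,w\ln w+(h-2\ri\gW)\frac{\pi^2\ab^2}{12w}
+\frac{b\ab^3}{w}\left(\frac{\pi^2}{3}\LZ+2\zeta(3)\right)
+\frac{\pi^4\ab^4}{720w^3}.
\label{eq:D2}
\end{align}
The constants $K$ and $h$ are given in (\ref{eq:K}) and (\ref{eq:h}).

The term $\Delta_1$ is the known double-Coulomb correction \cite{Coulomb}, and
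$\Delta_{3/2}$ replaces the result of Ref.~\cite{ABFS}. The four terms of
$\Delta_2$ are ${\rm CN+S}$, ${\rm CCH+CCP}$, CCV, and CCCC. The real constant
$C_2={\cal O}(\alpha^2)$ collects HH and the multiples of $\alpha^2w$ set aside
above. This exhausts the list (\ref{eq:list}). Since $C_2$ does not depend on $s$,
\emph{ratios of cross sections at different threshold energies are completely
determined through order $\delta^2$.}

\subsection{Input parameters and size of the corrections}

To allow a comparison, I use the masses of Ref.~\cite{ABFS}:
$\MW=80.377\GeV$, $\MZ=91.188\GeV$, $m_{\rm t}=174.2\GeV$, and $\MH=115\GeV$.
For these, $\re c_p=-10.076$ \cite{ABFS} and $K=8.25$. (With $\MH=125\GeV$ one has
$K=8.08$.) The other inputs are
\begin{equation}
\GW=2.092\GeV,\quad G_\mu=1.16637\times10^{-5}\GeV^{-2},\quad
\alpha(0)=1/137.036,\quad\ab=1/128.9 .
\end{equation}
In (\ref{eq:Xres}), (\ref{eq:h}), and (\ref{eq:XISR}) I take
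$\alpha=\alpha_{\rm w}\sw^2$. For $\delta_{\rm dec}$ I use $-0.70\%$, twice the
relative electroweak correction to the width in Ref.~\cite{DDRW}, so that
$h=-2.36\%$. Table~\ref{tab:num} refers to ${\rm u\bar d}\mu^-\bar\nu_\mu$ with
$B=1/27$. The other final states follow by rescaling $B$. Note that
$\sigma_{\rm LO}$ is not the full Born cross section, which is only about
$150\fb$ at $161\GeV$.

\begin{table}[t]
\centering
\begin{tabular}{lrrrr}
$\sqrt s/{\rm GeV}$ & 158 & 161 & 164 & 170\\ \hline
$|w|$ & 0.2105 & 0.1616 & 0.2156 & 0.3292\\
$-\arg w$ & 0.3269 & 0.8440 & 1.2868 & 1.4626\\
$\sigma_0$ & 2088 & 2011 & 1938 & 1804\\
$\sigma_{\rm LO}$ & 141.1 & 242.9 & 401.2 & 590.3\\ \hline
$\sigma_0\im\Delta_1$ & 0.158 & 0.460 & 0.427 & 0.270\\
$\sigma_0\im\Delta_{3/2}$ & 0.135 & 0.301 & 0.494 & 0.623\\
$\sigma_0\im\Delta_2$ & 0.010 & 0.084 & 0.209 & 0.272\\
\quad relative to $\sigma_{\rm LO}$, in $10^{-4}$ & [0.7] & [3.5] & [5.2] & [4.6]\\
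\quad term proportional to $K$ & 0.042 & 0.129 & 0.231 & 0.279\\ \hline
$X^{(2)}_{\rm ISR}$ & $-0.065$ & $-0.195$ & $-0.233$ & $-0.166$\\
$X_{\rm res}$ & 0.045 & 0.324 & 0.971 & 1.581
\end{tabular}
\caption{Contributions in fb to the unpolarized cross section for
$\ee\to{\rm u\bar d}\mu^-\bar\nu_\mu$, before the convolution with $R$. The last
two rows are the terms to be removed from the result of Ref.~\cite{ABFS}.}
\label{tab:num}
\end{table}

At and above threshold, $\Delta_2$ is dominated by the logarithm with coefficient
$K$. Below threshold this is largely compensated by the phase $-2\ri\gW$. Relative
to $\sigma_{\rm LO}$, the order $\delta^2$ changes by $4.5\times10^{-4}$ between
$158\GeV$ and $164\GeV$. This change is independent of $C_2$ and is several times
the accuracy required for FCC-ee.

The two revisions at order $\delta^{3/2}$ are larger. The sum
$X^{(2)}_{\rm ISR}+X_{\rm res}$ is $0.13\fb$ at $161\GeV$, $0.74\fb$ at $164\GeV$,
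and $1.42\fb$ at $170\GeV$. For orientation,
$\partial\sigma_{\rm LO}/\partial\MW\simeq-(4\MW/s)\,\sigma_0\im(1/w)$ equals
$-0.115\fb/{\rm MeV}$ at $161\GeV$ and $-0.103\fb/{\rm MeV}$ at $164\GeV$. The two
terms together thus mimic mass shifts of about $1\MeV$ and $7\MeV$ at these
energies. The effect on an actual scan depends on ISR and on the choice of
energies, and has not been evaluated.

\subsection{Remaining theoretical uncertainties}

An absolute accuracy of $10^{-4}$ is not yet reached. The constant $C_2$ requires
the two-loop electroweak amplitudes for $\ee\to{\rm W^+W^-}$ at threshold and for
W~decay. Replacing $\ln w$ by $\ln2w$ in the first term of (\ref{eq:D2}) shifts it
by $3\times10^{-4}$, and using $\alpha(0)$ in the one-loop production correction
shifts it by $6\times10^{-4}$. This suggests $|C_2|\lesssim10^{-3}$, which is an
estimate and not a bound. Until it is known, $C_2$ can be treated as a single
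normalization parameter in a fit to several energies.

The first unknown electroweak terms that change the shape are of order
$\delta^{5/2}$. They include the two-loop non-resonant contribution, which may
well matter at the level of $10^{-4}$ because its tree-level counterpart is large.
QCD corrections to the non-resonant part, phase-space cuts, and final states with
electrons are outside the scope of this work.

\section{Summary}

The electroweak corrections to charged-current four-fermion production that lie
beyond the complete $\Oa$ calculation have been derived near the W-pair threshold
through relative order $\delta^2$, up to one normalization constant. The new order
includes the relativistic and weak interactions of the pair in the spin-2 channel,
which give the logarithm with coefficient (\ref{eq:K}), and the finite-width phase
of double Coulomb exchange. It changes the line shape by $4.5\times10^{-4}$
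between $158\GeV$ and $164\GeV$.

At order $\delta^{3/2}$, the interference of the W residue with Coulomb exchange
cancels against the absorptive part of the $\gamma$WW vertex, and the published
radiation kernel has to be corrected by finite electron-mass terms. Each of these
changes exceeds the anticipated experimental error. The second also raises the
one-loop EFT cross section by about $1\%$ of the leading resonant term.

\end{document}
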